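# Non-Universality of the Directed Polymer Model on Self-Similar Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy exponent of the directed polymer model is believed to be the same for all light-tailed distributions of the random bonds. We prove that this is false on some hierarchical lattices. Any finite set of light-tailed distributions of different shapes can be given prescribed local exponents between 0 and 1/2, to any accuracy and at all lengths, on a single lattice. Distinct exponents also occur in effective dimensions arbitrarily close to any $d>1$, and on self-similar subgraphs of the square lattice. The cause is a feedback between the shape of the energy distribution and the part of the lattice that the optimal path selects.

&nbsp;

The ground state of a directed polymer in a random medium [1] is the directed path of least total energy in a lattice with independent random bonds. Its energy fluctuates from sample to sample, with a standard deviation that grows with the length $t$ as $t^{\omega}$. The same exponent describes growing surfaces in the KPZ class [2,3]. The universality hypothesis says that $\omega$ does not depend on the distribution of the bonds. The known exceptions are power-law tails [4] and distributions whose lowest value is an atom heavy enough to percolate [5].

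Newman and Swift [6] questioned the hypothesis. For the bounded densities $p(r)\propto(1-|r|)^{\alpha}$ they measured exponents that vary with $\alpha$. In four dimensions they found $0.11$ for the uniform case $\alpha=0$ and $0.05$ for the arched case $\alpha=-1/2$, against $0.185$ for Gaussian disorder. Their results were attributed to a crossover from directed percolation [7,8]. De Los Rios [9] found numerically that the exponent is universal on diamond hierarchical lattices. Perlsman and Havlin [10] observed that the low local exponents rise with the length. They explained this by two mechanisms, summation along the path and optimization between paths, which together should drive the energy distribution to a single limiting shape. Universality has since been proved for planar paths close to an axis [11], while higher dimensions remain largely a numerical subject [12]. It is known that exponents on hierarchical lattices can depend on the cell at a fixed dimension (see [13] for percolation). We know of no earlier example in which $\omega$ on one fixed lattice differs between continuous light-tailed distributions.

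This article gives such examples, on lattices where summation and optimization are the only operations. The first part defines the model and states the results, and the second part proves them. The idea of designing a hierarchical cell to produce an unusual renormalization flow goes back to McKay, Berker and Kirkpatrick [14].

It is convenient to change the sign of the energies, so that each bond carries a gain and the optimal path has the largest total gain. A *network* is a directed graph with two terminals, built from single bonds by series and parallel connections, in which all paths between the terminals have the same length. Its *value* is the total gain of its optimal path.

Fix a network of length $L$ with $B$ bonds, called the cell. Generation $0$ of the hierarchical lattice is a single bond. Generation $n+1$ is the cell with every bond replaced by a copy of generation $n$. Generation $n$ has length $L^n$, and the effective dimension of the lattice is $\log_L B$. If $\sigma_n$ is the standard deviation of its value, the local exponents are

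$$\omega_n=\log_L(\sigma_{n+1}/\sigma_n).$$

Shifting the gains or multiplying them by a positive number does not change $\omega_n$. We therefore work with *shapes*, that is, distributions with mean 0 and variance 1. If the bonds of the cell have shape $F$, we write $RF$ for the shape of its value and $g(F)$ for its standard deviation. Then

$$\omega_n=\log_L g(R^nF). \tag{1}$$

Tails are measured by the norm $\|X\|=\inf\{a>0:\mathbb E e^{|X|/a}\le2\}$. It satisfies $\|X-\mathbb EX\|\le2\|X\|$ and $\mathbb EX^2\le2\|X\|^2$. Let $\mathcal S_A$ be the set of shapes of norm at most $A$. The distance between two shapes is the $L^2(0,1)$ distance between their quantile functions $q_F$ and $q_G$. The set $\mathcal S_A$ is compact, and convergence in it is the same as weak convergence.

Let $K_1,\dots,K_m$, with $m\ge2$, be disjoint compact subsets of some $\mathcal S_{A_0}$. Assume that each of them is finite or consists of symmetric shapes. Our results are the following.

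1. *For any $\beta_1,\dots,\beta_m\in(0,1/2)$ and any $\varepsilon>0$, there is a hierarchical lattice on which every shape in $K_i$ has $|\omega_n-\beta_i|<\varepsilon$ for all $n\ge0$. The same holds for all shapes in $\mathcal S_{A_0}$ close enough to $K_i$. For each $i$ there is also a light-tailed fixed point of $R$ whose exponent is within $\varepsilon$ of $\beta_i$.*

2. *For any $d>1$ and any $\varepsilon>0$, there is a hierarchical lattice of dimension within $\varepsilon$ of $d$, and there are disjoint closed intervals $J_1,\dots,J_m$, such that every shape in $K_i$ has $\omega_n\in J_i$ for all $n\ge0$.*

3. *Let $F_1,\dots,F_m$ be shapes of finite norm with distinct values of $a(F)=\mathbb E|X_1+X_2-X_3-X_4|$, where the $X$'s are independent with shape $F$. There are subgraphs $D_n$ of the directed square lattice, of lengths $t_n\to\infty$, each assembled from copies of the previous one by a fixed rule. There are also disjoint closed intervals $J_i$ such that for bonds of shape $F_i$*
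$$\frac{\ln(\sigma_{n+1}/\sigma_n)}{\ln(t_{n+1}/t_n)}\in J_i\qquad\text{for all }n\ge0 .$$

Result 1 makes the situation described in [6] permanent. On a suitable lattice, the Gaussian, uniform and arched distributions keep exponents as close as we like to $0.185$, $0.11$ and $0.05$ at every length. More generally, take any continuous function of $\alpha$ with values in $(0,1/2)$ on a closed interval of $\alpha>-1$. It can be reproduced within $\varepsilon$, outside finitely many arbitrarily short subintervals.

Result 3 concerns the ordinary two-dimensional random bond model with a deterministic set of bonds removed. It applies to the Gaussian and uniform distributions, which have $a=2\sqrt{2/\pi}\approx1.596$ and $a=7\sqrt{12}/15\approx1.617$.

We now turn to the proofs. The cell will consist of $m$ long branches in parallel, and it performs two tasks. The mean values of the branches depend on the shape of the bonds, so the shape decides which branch wins. The winning branch then sets the growth of the variance, and it produces a new shape that selects the same branch in the next generation.

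The first task is performed by small networks, which we call probes. They use the fact that the expected maxima of samples determine a distribution [15].

**Lemma 1.** *Let $U_1,\dots,U_m$ be disjoint compact subsets of $\mathcal S_A$. There are networks $P_1,\dots,P_m$ of a common length $\ell$, and a number $\kappa>0$, such that their mean values $\mu_j(F)$ satisfy*

$$\mu_i(F)\ge\mu_j(F)+\kappa\qquad\text{for }F\in U_i,\ j\ne i. \tag{2}$$

*Proof.* A bundle of $b$ parallel bonds has mean value

$$e_b(F)=\int_0^1 q_F(u)\,b\,u^{b-1}\,du,$$

and $e_1=0$. Let $\rho>0$ be the smallest distance between two of the sets. Choose finite sets $\mathcal N_i\subset U_i$ such that every point of $U_i$ is within $\rho/2$ of $\mathcal N_i$.

For each $G\in\bigcup_i\mathcal N_i$, approximate $q_G$ in $L^2$, within $\rho^2/16$, by a polynomial $\sum_{b\le b_0}c_{G,b}\,b\,u^{b-1}$ with rational coefficients. The score $\varphi_G(F)=\sum_bc_{G,b}\,e_b(F)$ is then within $\rho^2/16$ of

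$$\int_0^1q_Fq_G\,du=1-\tfrac12\,\mathrm{dist}(F,G)^2 .$$

Hence for $F\in U_i$ the best score in $\mathcal N_i$ exceeds every score in the other sets $\mathcal N_j$ by at least $\rho^2/4$.

Three operations do not reduce this gap: multiplying all coefficients by one positive integer, adding one integer to all of them, and changing the coefficients $c_{G,1}$. We may therefore assume that the $c_{G,b}$ are positive integers whose sum over $b$ does not depend on $G$. Connect in series $c_{G,b}$ bundles of size $b$, for every $b$, and repeat the whole string $k$ times. The resulting network has mean value $k\varphi_G(F)$ and variance $O(k)$, uniformly on $\mathcal S_A$.

Let $P_i$ be the parallel connection of these networks over $G\in\mathcal N_i$. Then $\mu_i(F)=k\max_{G\in\mathcal N_i}\varphi_G(F)+O(\sqrt k)$, and (2) holds for large $k$. ∎

The second task is performed by optimizing over many long parallel chains. The Gumbel limit for the maximum of independent random walks is known (see [16] and references therein). We need it uniformly in the distribution and with a bound on the norm, so we derive it by the tilting method of Cramér and of Bahadur and Ranga Rao [17].

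**Lemma 2.** *Let $S$ be the sum of $k$ independent copies of a centered variable $Y$, and let $Z$ be the maximum of $M$ independent copies of $S$. Let $k\to\infty$. The law of $Y$ may vary with $k$, provided that $\|Y\|$ stays bounded and its variance $v^2$ stays bounded away from 0.*

*If $M\to\infty$ and $\ln M=o(k)$, there are numbers $u$ and $\theta>0$, with $\theta^2kv^2\sim2\ln M$, such that $\theta(Z-u)$ converges to the Gumbel law $\exp(-e^{-y})$. If $M=1$, take $u=0$ and $\theta^2kv^2=1$; the limit is then Gaussian. In both cases $\|\theta(Z-u)\|\le8$ for large $k$.*

*Proof.* Let $\Lambda(\theta)=\ln\mathbb Ee^{\theta Y}$. For small $\theta$ we have $\Lambda''(\theta)=v^2+O(|\theta|)$, uniformly.

If $M=1$, the central limit theorem gives the limit. Also $\mathbb Ee^{\pm\theta S}\to e^{1/2}$, so eventually $\mathbb P(|\theta S|>z)\le4e^{-z}$. This implies the bound on the norm.

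Now let $M\to\infty$. Put $I=\theta\Lambda'-\Lambda$ and $s=\theta\sqrt{k\Lambda''}$, so that $s^2=2kI\,(1+O(\theta))$. Choose $\theta$ to solve

$$Me^{-kI}=\sqrt{2\pi}\,s .$$

The left side is the larger one at $\theta=0$ and the smaller one at $\theta=2v^{-1}\sqrt{\ln M/k}$, so there is a root between them. At this root $\theta\to0$ and $s=O(\sqrt{\ln M})$. The equation then gives $kI\ge(1-o(1))\ln M$. Hence $s\to\infty$ and $s^2\sim2\ln M$.

Set $u=k\Lambda'(\theta)$ and $\zeta=\theta(S-u)$. Under the measure $\mathbb P_\theta$, in which each summand is tilted by $e^{\theta Y-\Lambda}$, the variable $\zeta$ has mean 0 and variance $s^2$. The Berry–Esseen theorem shows that its distribution function is within $O(k^{-1/2})$ of the Gaussian one. The function $e^{-x}\mathbf 1_{x>y}$ has total variation $2e^{-y}$, and $s/\sqrt k=O(\theta)$. Therefore, uniformly in real $y$,

$$
\begin{aligned}
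p(y):=M\,\mathbb P(\zeta>y)&=Me^{-kI}\,\mathbb E_\theta\big[e^{-\zeta};\ \zeta>y\big]\\
&=\int_y^\infty e^{-x-x^2/2s^2}dx+O(\theta)\,e^{-y}.
\end{aligned}
\tag{3}
$$

Thus $p(y)\to e^{-y}$, and $\mathbb P(\theta(Z-u)\le y)=(1-p(y)/M)^M$ tends to the Gumbel law.

For large $k$, the upper tail of $\theta(Z-u)$ at $z$ is at most $p(z)\le2e^{-z}$. We claim that the lower tail $\mathbb P(\theta(Z-u)\le-z)$ is at most $e^{-z/2}$ for all $z\ge0$.

- For $z\le s$, restricting the integral in (3) to $[-z,1-z]$ gives $p(-z)\ge e^z/3$. The tail is at most $\exp(-e^z/3)\le e^{-z/2}$.
- For $s\le z\le4s^2$, monotonicity bounds it by $\exp(-e^s/3)\le e^{-2s^2}\le e^{-z/2}$.
- For $z\ge4s^2$, it is at most $\mathbb P(\zeta\le-z)\le e^{-z+\theta u+k\Lambda(-\theta)}\le e^{-z+2s^2}\le e^{-z/2}$.

So $\mathbb P(|\theta(Z-u)|>z)\le3e^{-z/2}$. Integration gives $\mathbb Ee^{|\theta(Z-u)|/8}\le2$. ∎

We can now define the cell. Take probes that satisfy (2), positive integers $r_j$ and $M_j$, and a length $L$ divisible by $\ell r_1\cdots r_m$.

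- The cell consists of $m$ branches in parallel.
- Branch $j$ consists of $r_j$ blocks in series.
- Each of these blocks consists of $M_j$ chains in parallel.
- Each of these chains consists of $L/(r_j\ell)$ copies of $P_j$ in series.

Let $\Gamma_r$ be the shape of a sum of $r$ independent Gumbel variables. Its skewness is a positive constant times $r^{-1/2}$, so the shapes $\Gamma_r$ are distinct and none is symmetric.

**Lemma 3.** *Fix $A$, the sets $U_i$, probes satisfying (2), the integers $r_i$, and $\delta>0$. There are $\eta,c,C>0$ with the following property. Suppose that $L\ge1/\eta$, and that each $M_j$ either equals 1 or lies in $[1/\eta,e^{\eta L}]$. Then every $F\in U_i$ satisfies*

$$RF\in\mathcal S_{17r_i},\qquad \mathrm{dist}(RF,\Gamma_{r_i})\le\frac\delta2, \tag{4}$$

$$\frac{cL}{\ln 2M_i}\le g(F)^2\le\frac{CL}{\ln 2M_i}. \tag{5}$$

*When $M_i=1$, the shape $\Gamma_{r_i}$ in (4) is replaced by the Gaussian.*

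*Proof.* The centered value of a probe has bounded norm on $\mathcal S_A$. Its variance is continuous in $F$. The variance is also positive, because there is a positive probability that all bonds are low and a positive probability that all are high. By compactness it lies in an interval $[v_0^2,v_1^2]$ with $v_0>0$. Put $c=v_0^2/2\ell$ and $C=v_1^2/\ell$.

If the lemma were false, it would fail along a sequence with $\eta\to0$ and $L\to\infty$. We may assume that $i$ is fixed along the sequence, and that $M_i$ either equals 1 throughout or tends to infinity.

Let $H_j$ be the value of branch $j$. The value $Y$ of probe $j$ satisfies $\mathbb Ee^{\pm\lambda(Y-\mu_j)}\le e^{C_1\lambda^2}$ for small $\lambda>0$, with a uniform constant $C_1$. We bound $e^{\lambda H_j}$ by a sum over the $M_j^{r_j}$ choices of chains, and we bound $H_i$ from below by one such choice. For $j\ne i$, independence and (2) give

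$$\mathbb Ee^{\lambda(H_j-H_i)}\le M_j^{r_j}\exp\big[(2C_1\lambda^2-\kappa\lambda)L/\ell\big].$$

Fix a small $\lambda\le\kappa/4C_1$. The right side tends to 0, since $\ln M_j=o(L)$. The excess $\Delta=\max_jH_j-H_i\ge0$ therefore satisfies $\mathbb Ee^{\lambda\Delta}\le2$ eventually, which means $\|\Delta\|\le1/\lambda$.

Apply Lemma 2 to the blocks of branch $i$. Up to an additive constant, $\theta$ times the value of the cell equals $\xi+\theta\Delta$. Here $\|\theta\Delta\|\to0$, and $\xi$ is a sum of $r_i$ independent variables, each of norm at most 8.

The variable $\xi$ converges to a sum of $r_i$ Gumbel variables, of variance $r_i\pi^2/6$. When $M_i=1$ it converges to a Gaussian of variance $r_i$. The bound on the norm makes the mean and the variance converge as well. Centering at most doubles the norm, and the limiting variance is at least 1, so (4) holds eventually. Finally,

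$$g^2\sim\frac{\pi^2v^2L}{12\,\ell\ln M_i}\quad(M_i\to\infty),\qquad g^2\sim\frac{v^2L}{\ell}\quad(M_i=1),$$

where $v^2$ is the variance of the value of $P_i$. So (5) also holds eventually, which is a contradiction. ∎

Note that the bound $17r_i$ does not depend on $A$. This is what allows the step to be repeated indefinitely.

*Proof of Result 1.* The union of the sets $K_i$ contains only finitely many of the shapes $\Gamma_r$. Choose distinct $r_1,\dots,r_m$ with $\Gamma_{r_i}$ outside this union, and take $A\ge\max(A_0,34r_1,\dots,34r_m)$. Let $U_i$ be the closed $\delta$-neighborhood of $K_i\cup\{\Gamma_{r_i}\}$ in $\mathcal S_A$, with $\delta$ so small that these sets are disjoint. Let $V_i\subset U_i$ be the closed $\delta$-neighborhood of $\Gamma_{r_i}$ alone.

Take the probes from Lemma 1, and set $M_i=\lceil\exp(L^{1-2\beta_i})\rceil$. For large $L$, Lemma 3 applies and (4) gives $RU_i\subset V_i$. An orbit that starts in $U_i$ therefore never leaves it. By (1) and (5), uniformly in $n$,

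$$\omega_n=\frac12-\frac{\ln\ln2M_i}{2\ln L}+O\Big(\frac1{\ln L}\Big)=\beta_i+O\Big(\frac1{\ln L}\Big).$$

The set $V_i$ is compact, and $R$ is continuous on it. It is also convex under mixing of distributions, because the squared distance is the quadratic transport cost, which is convex. The Schauder–Tychonoff theorem gives a fixed point of $R$ in $V_i$. For this shape $\sigma_n$ is exactly a power of the length. ∎

*Proof of Result 2.* Keep the same sets and probes, but take $M_i=\lceil L^{\gamma_i}\rceil$, with $\gamma_1=d-1$ and $\gamma_{i+1}=\gamma_i\,c/4C$. For large $L$ we again have $RU_i\subset V_i$, and the intervals in (5) are disjoint. The number of bonds of the cell lies between $LM_1$ and a constant times $LM_1$. The dimension therefore tends to $d$ as $L\to\infty$. ∎

The feedback is easy to see in an example with two branches. Let $P_1$ be eleven double bonds in series, and let $P_2$ be seven triple bonds and four single bonds in series. Then $\mu_1=11e_2$ and $\mu_2=7e_3$.

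Every symmetric shape has $e_3=\frac32e_2$, and so selects branch 1. The Gumbel shape has $e_b\propto\ln b$, and it selects branch 2 because $3^7>2^{11}$. The exponential shape, with $e_2=1/2$ and $e_3=5/6$, also selects branch 2. Take $r_1=r_2=1$, $M_1=1$ and $M_2=\lceil\exp(L^{1-2\beta})\rceil$, with $0<\beta<1/2$. Branch 1 returns an almost Gaussian shape, and branch 2 returns an almost Gumbel shape, so each branch selects itself again. By Lemma 3, for large $L$ the Gaussian, uniform and arched distributions have all their local exponents near $1/2$. Exponential gains have all their local exponents near $\beta$.

In this example a long tail on the favorable side lowers the exponent. The opposite tendency reported in [10] is thus not a general consequence of summation and optimization. Nor does a rise of the local exponents identify their limit. Lemma 3 does not require $\Gamma_{r_i}$ to lie in $U_i$, and if we place it in $U_{i+1}$, the orbit visits the sets in order. In this way any finite initial sequence of local exponents in $(0,1/2)$, followed by any final value in $(0,1/2)$, can be prescribed within $\varepsilon$.

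The construction also tolerates small errors. Suppose that the value of the cell is changed by a random variable $W$, not necessarily independent of it, with

$$\|W\|\le\varepsilon'g(F). \tag{6}$$

The standard deviation changes by a factor $1+O(\varepsilon')$, and the standardized value changes by $O(\varepsilon')$ in norm. Since $17r_i\le A/2$, the bounds (4) show that the new shape still lies in $V_i$ when $\varepsilon'$ is small.

For instance, at temperature $T$ the quantity $T\ln Z$, where $Z$ is the partition function, obeys the same recursion as the optimal value. The error in one step is at most $T$ times the logarithm of the number of paths in the cell. Since $\sigma_n$ increases with $n$, condition (6) holds at every step once it holds at the first. Results 1 and 2 therefore hold for the free energy at all sufficiently low temperatures.

It remains to move the construction to the square lattice, whose bonds lead from $(t,x)$ to $(t+1,x\pm1)$. A *piece* of length $t$ and width $h$ is a subgraph with terminals $(0,0)$ and $(t,0)$ that lies in $|x|\le h$.

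**Lemma 4.** *Fix a network of length $L$ with at most $N$ bonds between consecutive layers. Replace its bonds by pieces of a common even length $t$ and integer width $h$, and put $w=4Nh$. These pieces can be joined into one piece of length $L(t+2w)$ and width $w$. For centered bonds of finite norm, its value differs by $W$ from the value of the network with the pieces substituted directly, where $\|W\|\le C_2\sqrt w$. The constant $C_2$ depends only on the network and the distribution of the bonds.*

*Proof.* Number the sites in each layer of the network, and the bonds between consecutive layers, starting from 0. We can do this so that the numbers of the two ends of a bond are nondecreasing functions of the number of the bond. Indeed, in each parallel connection we list one part before the other.

Call the line $x=4hj$ lane $j$. Put site $j$ of each layer, and the piece for bond $j$, on lane $j$. Leave $w$ steps between each layer of sites and the adjacent pieces. Pieces on different lanes are disjoint.

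Join the end of each piece to its next site by a wire. At each step the wire moves one unit toward the lane of that site, or one unit to the right if it is already on that lane. By parity it is at the site after $w$ steps. Wires leading to the same site stay together once they meet, so they form a tree.

A wire that starts at $x_0$ and leads to the lane $x=x_1$ is, after $\tau$ steps, at the median of $x_0-\tau$, $x_1$ and $x_0+\tau$, or one unit to its right. For two wires leading to different sites, both $x_0$ and $x_1$ differ by at least $4h$, in the same direction. Such wires therefore never meet. Join each site to the pieces that follow it by the same rule with time reversed.

A path in the resulting graph is a path of the network, with a choice of path inside each piece, together with $2Lw$ wire bonds. So $|W|$ is at most the largest absolute sum of these wire gains over the finitely many paths of the network. Each such sum has norm $O(\sqrt w)$, by Lemma 2 with $M=1$. ∎

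*Proof of Result 3.* Take the cell of Result 2 with $K_i=\{F_i\}$ and $d=3/2$, together with its $r_i$, $\delta$ and $V_i$. It has $N=O(\sqrt L)$, while $g^2$ is at least of order $L/\ln L$. We can therefore fix $L$ so large that $L\ge4N$, and $g^2\ge16N$ on all the sets $V_i$.

We first need a starting piece $D_0$. Bundles cannot be drawn in the square lattice, so we use loops. A loop of even length $k$ is a pair of paths from $(0,0)$ to $(k,0)$ that meet only at their ends. Its mean value $f_k(F)$ is half the mean absolute difference of two independent sums of $k$ bonds. Thus $f_2=a/2$, and $f_k/\sqrt k\to1/\sqrt\pi$ for every shape. Writing $a_j=a(F_j)$, we get, as $k\to\infty$,

$$4a_jf_2(F_i)-a_j^2\sqrt{\pi/k}\,f_k(F_i)\ \longrightarrow\ a_i^2-(a_i-a_j)^2 .$$

For a large fixed $k$, this score has its unique maximum at $j=i$. Approximate its two coefficients by rationals, and turn them into positive integers as in Lemma 1. Connect the corresponding numbers of loops of lengths 2 and $k$ in series. Equalize the lengths with zigzags of two bonds, which have mean value 0. This gives probes that are pieces of the square lattice and satisfy (2) for the sets $\{F_i\}$.

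Apply Lemma 3 to these probes, with the same $r_i$ and $\delta$, with all $M_j$ equal to one large fixed number, and with a length $L'\to\infty$. This auxiliary cell is a fixed network of length $r=r_1\cdots r_m$, whose bonds are replaced by strings of probes of length $L'/r$ and bounded width. Draw it by Lemma 4. The error $W$ has bounded norm, while the standard deviation grows like $\sqrt{L'}$, so (6) holds for large $L'$. We obtain a piece $D_0$ of fixed width $h_0$, with $t_0$ and $\sigma_0$ as large as we wish. For bonds of shape $F_i$, the shape of its value lies in $V_i$.

Let $D_{n+1}$ be obtained by Lemma 4 from the main cell, with every bond replaced by $D_n$. The widths and lengths satisfy

$$h_{n+1}=4Nh_n,\qquad t_{n+1}=L(t_n+2h_{n+1}).$$

Suppose that the shape at generation $n$ lies in $V_i$ and that $h_n/\sigma_n^2$ is small. In units of $\sigma_n$ the error satisfies (6), with $\varepsilon'=O(\sqrt{h_n}/\sigma_n)$. So the next shape lies in $V_i$, and $\sigma_{n+1}/\sigma_n=g\,(1+O(\varepsilon'))$.

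In particular $\sigma_{n+1}^2\ge4N\sigma_n^2$, so the ratio $h_n/\sigma_n^2$ does not increase and the induction continues. The ratio $h_n/t_n$ does not increase either, since $L\ge4N$. Both ratios can be made arbitrarily small at $n=0$. All the local exponents then lie arbitrarily close to the intervals of Result 2. A slight enlargement keeps these intervals disjoint. ∎

These results have definite limits. They do not decide universality on the full hypercubic lattice, and they do not contradict the numerical findings of [9] and [10]. The cells are large. The lattices of Result 1 have a high dimension, and the gaps between the intervals in Results 2 and 3 are small. We have shown that the local exponents of each class stay in their own interval at all lengths, but not that they converge for every initial shape.

In conclusion, bounded and Gaussian disorder can have different energy exponents at arbitrarily large lengths on the same self-similar lattice, even inside the square lattice. Summation and optimization alone do not force a unique limiting shape. Any proof of universality must use some further property of the lattice, one that prevents different shapes from selecting geometrically different families of paths.
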